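\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[Strong convergence for extensions with amenable kernel]{Strongly converging unitary representations for extensions with amenable kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Kunnawalkam Elayavalli and Mj proved that $G\rtimes L$ is MF/PMF/PFF when $G$ is finitely generated, residually finite and amenable, and $L$ is exact and MF/PMF/PFF. We give an elementary proof, in which a F{\o}lner set computation replaces their crossed product argument. Exactness is not needed. The same proof covers their generalized wreath products with abelian base, as well as residually finite extensions that do not split.
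\end{abstract}
\maketitle

\section{Introduction}

Haagerup and Thorbj{\o}rnsen \cite{HT05} discovered that operator norms in the regular representation of a free group are limits of norms in finite dimensional unitary representations. This phenomenon, \emph{strong convergence}, has since become a tool in operator algebras and spectral geometry; the surveys \cite{Mag25, vH25} describe its uses.

All groups below are countable and discrete. Maps on a group $\Gamma$ are extended linearly to $\C\Gamma$, the left regular representation is denoted by $\lambda_\Gamma$, and $\|x\|_r=\|\lambda_\Gamma(x)\|$. By a \emph{model} for $\Gamma$ we mean a sequence of maps $\rho_m:\Gamma\to U(d_m)$ with
\[
\|\rho_m(gh)-\rho_m(g)\rho_m(h)\|\to0\quad\text{and}\quad\|\rho_m(x)\|\to\|x\|_r
\]
for all $g,h\in\Gamma$ and $x\in\C\Gamma$. The group is called
\begin{enumerate}
\item MF (\emph{matricial field}) \cite{BK97} if it has a model;
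\item PMF (\emph{purely matricial field}) \cite{MdlS24} if it has a model consisting of homomorphisms;
\item PFF (\emph{purely finite field}) \cite{GKMP26} if it has a model consisting of homomorphisms with finite image.
\end{enumerate}
Some authors also require convergence of normalized traces. Our results hold under that convention too (Remark \ref{rmk: trace}).

Free groups \cite{BC19}, limit groups \cite{LM25} and virtually special groups \cite{GKMP26} are all PFF. As for extensions, Rainone and Schafhauser \cite{RS19} showed that a semidirect product of an amenable group by a free group is MF. Gao, Kunnawalkam Elayavalli and Mj \cite{GKM26} then treated exact acting groups. Their first main theorem, \cite[Theorem 1.1]{GKM26}, is the following statement under the additional assumption that $L$ is exact. The purpose of this note is to give it a simpler proof, which makes no use of that assumption.

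\begin{thm}\label{thm 1}
Suppose that $L$ acts by automorphisms on an amenable group $G$ which is finitely generated and residually finite. If $L$ is MF/PMF/PFF, then so is $G\rtimes L$.
\end{thm}

The argument also gives \cite[Theorem 1.2]{GKM26}, without exactness or transitivity and with the MF case included. A subgroup is \emph{separable} if it is an intersection of finite-index subgroups of the ambient group.

\begin{thm}\label{thm 2}
Suppose that $L$ acts on a countable set $I$ with separable stabilizers, and that $G$ is abelian and residually finite. If $L$ is MF/PMF/PFF, then so is $(\bigoplus_I G)\rtimes L$. This applies to $G\wr L$ whenever $L$ is also residually finite.
\end{thm}

Nor does the extension have to split.

\begin{thm}\label{thm 3}
Let $G$ be an amenable normal subgroup of a residually finite group $\Gamma$. If $\Gamma/G$ is MF/PMF/PFF, then so is $\Gamma$.
\end{thm}

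For example, the fundamental group of a circle bundle over a closed orientable surface of genus at least two is PFF. Indeed, it is residually finite \cite{Hem87}, and it is an extension with kernel $\Z$ of a surface group, which is PFF \cite{LM25}.

We now explain where the simplification comes from. In \cite{GKM26}, Theorem \ref{thm 1} is proved by mapping $G\rtimes L$ to groups $Q_n\times L$ with $Q_n$ finite. The substance is to show that reduced norms converge along these maps. This is done there by embedding $C_r^*(G)$ equivariantly in an ultraproduct, and then extending the embedding to $C_r^*(G)\rtimes L$ by means of a second crossed product, Fell's absorption principle and exactness of $L$. We keep the maps and dispense with both stages. Each map has amenable kernel, so it cannot increase the reduced norm. The maps are eventually injective on any finite set, so the norm cannot drop in the limit. Both inequalities are proved below directly in the group algebra. The only other analytic input is that an injective $*$-homomorphism of $C^*$-algebras is isometric.

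The individual ingredients are known. The inequality for amenable kernels is classical, and is usually deduced from Hulanicki's theorem and continuity of induction \cite[Theorems G.3.2 and F.3.5]{BHV08}. For trivial $L$, the same pair of inequalities appears in \cite[Section 2.1]{Mag25}, where the argument is attributed to conversations of Magee with de la Salle. The passage to matrix coefficients in \eqref{eq: amplify} is standard \cite[Section 3.1]{Mag25}. Tensoring with a model of the acting group goes back to \cite{RS19}, and the finite quotients we use are essentially those of \cite{GKM26}; for wreath products compare \cite{Gru57}. Our contribution is the observation that amenability of the kernels already gives the convergence for which exactness was invoked.

Theorems 1.3--1.6 of \cite{GKM26} are separate results in which the base need not be amenable, and we do not reprove them. It would be interesting to know whether the acting group must be exact in the last two of these, on Bernoulli shifts and graph wreath products.

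\subsection*{AI statement} This note was written by an AI system.

\section{Proof of main results}

\subsection{Strong convergence along amenable kernels}

Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the $\ell^1$ and $\ell^2$ norms on $\C\Gamma$. By definition, $\|x\|_r$ is the least constant $C$ such that $\|xy\|_2\le C\|y\|_2$ for all $y\in\C\Gamma$. It is unchanged if $\Gamma$ is replaced by a larger group, whose $\ell^2$ space splits over right cosets into copies of $\ell^2(\Gamma)$.

\begin{prop}\label{prop: norms}
Let $\theta_n:\Gamma\to\Lambda_n$ be group homomorphisms with amenable kernels. Suppose that for each $g\ne e$ we have $\theta_n(g)\ne e$ for all large $n$. Then $\|\theta_n(x)\|_r\to\|x\|_r$ for every $x\in\C\Gamma$.
\end{prop}

\begin{proof}
We may assume that each $\theta_n$ is onto. Let $x,y\in\C\Gamma$. For large $n$, the map $\theta_n$ is injective on the supports of $y$ and $xy$, so
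\[
\|xy\|_2=\|\theta_n(x)\theta_n(y)\|_2\le\|\theta_n(x)\|_r\|y\|_2 .
\]
Hence $\|x\|_r\le\liminf_n\|\theta_n(x)\|_r$.

Now fix $n$. Take a left F{\o}lner sequence $(F_i)$ in $\ker\theta_n$, and put $\eta_i=|F_i|^{-1/2}\sum_{h\in F_i}h$. The inner product $\langle g\eta_i,g'\eta_i\rangle=|gF_i\cap g'F_i|/|F_i|$ tends to $1$ if $\theta_n(g)=\theta_n(g')$, and vanishes otherwise. Expanding the square of the norm, we get $\|z\eta_i\|_2\to\|\theta_n(z)\|_2$ for all $z\in\C\Gamma$. Letting $i\to\infty$ in $\|xy\eta_i\|_2\le\|x\|_r\|y\eta_i\|_2$ therefore gives
\[
\|\theta_n(x)\theta_n(y)\|_2\le\|x\|_r\|\theta_n(y)\|_2 .
\]
Since $\theta_n$ is onto, $\|\theta_n(x)\|_r\le\|x\|_r$.
\end{proof}

\begin{prop}\label{prop: models}
Let $p:\Gamma\to L$ be a homomorphism with amenable kernel. Suppose that every nontrivial element of $\ker p$ has nontrivial image in some finite quotient of $\Gamma$. If $L$ is MF/PMF/PFF, then so is $\Gamma$.
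\end{prop}

\begin{proof}
Enumerating $\ker p$ and taking products of finite quotients, we obtain homomorphisms $q_n:\Gamma\to Q_n$ to finite groups such that each $g\in\ker p\setminus\{e\}$ has $q_n(g)\neq e$ for all large $n$. Proposition \ref{prop: norms} applies to
\[
\theta_n=(q_n,p):\Gamma\to Q_n\times L,
\]
whose kernels are subgroups of $\ker p$ and hence amenable.

Let $\rho_m:L\to U(d_m)$ be a model. For any finite group $Q$ and $w\in\C[Q\times L]$,
\begin{equation}\label{eq: amplify}
\lim_{m\to\infty}\|(\lambda_Q\otimes\rho_m)(w)\|=\|w\|_r .
\end{equation}
Indeed, the model defines an injective $*$-homomorphism from $C_r^*(L)$ to the quotient $\prod_m\M_{d_m}/\bigoplus_m\M_{d_m}$, where the norm is given by $\limsup$. Applied entrywise to $|Q|\times|Q|$ matrices, it remains injective, hence isometric. This is \eqref{eq: amplify} with $\limsup$ in place of $\lim$. The same holds for every subsequence of $(\rho_m)$, so the limit exists.

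Fix a $\|\cdot\|_1$-dense sequence $(x_j)$ in $\C\Gamma$. By \eqref{eq: amplify}, we can choose $m(n)\ge n$ so that the map
\[
\pi_n(g)=\lambda_{Q_n}(q_n(g))\otimes\rho_{m(n)}(p(g))
\]
satisfies $\big|\|\pi_n(x_j)\|-\|\theta_n(x_j)\|_r\big|<1/n$ for all $j\le n$. By Proposition \ref{prop: norms}, $\|\pi_n(x)\|\to\|x\|_r$ whenever $x$ is one of the $x_j$. This extends to all $x\in\C\Gamma$, because $\|\pi_n(\cdot)\|$ and $\|\cdot\|_r$ are seminorms dominated by $\|\cdot\|_1$.

The first tensor factor of $\pi_n$ is a homomorphism with finite image. So $(\pi_n)$ is asymptotically multiplicative, and it consists of homomorphisms, or of homomorphisms with finite image, whenever $(\rho_m)$ does.
\end{proof}

\begin{rmk}\label{rmk: trace}
Suppose that the normalized traces satisfy $\tr\,\rho_m(l)\to0$ for all $l\ne e$. Then $\tr\,\pi_n(g)\to0$ for all $g\ne e$. If $p(g)\neq e$, the trace of the second tensor factor tends to $0$. If $p(g)=e$, the trace of the first is eventually $0$.
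\end{rmk}

\subsection{Proof of Theorem \ref{thm 1}}

\begin{proof}[Proof of Theorem \ref{thm 1}]
We apply Proposition \ref{prop: models} to the projection $G\rtimes_\alpha L\to L$. Given $g_0\in G\setminus\{e\}$, choose a subgroup of $G$ of finite index $k$ that misses $g_0$. Being finitely generated, $G$ has only finitely many actions on $k$ points, hence only finitely many subgroups of index $k$. Their intersection $H$ is a characteristic subgroup of finite index that misses $g_0$. Now $G\rtimes_\alpha L$ acts on the finite set $G/H$ by
\[
(g,l)\cdot aH=g\,\alpha_l(a)H,
\]
and $g_0$ moves the point $H$. Thus $g_0$ survives in a finite quotient of $G\rtimes_\alpha L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm 2}}

\begin{proof}[Proof of Theorem \ref{thm 2}]
The kernel of the projection to $L$ is abelian, hence amenable. By Proposition \ref{prop: models}, it is enough to detect each nonzero $f_0\in\bigoplus_IG$ in a finite quotient of $(\bigoplus_IG)\rtimes L$. Choose $i\in I$ and a homomorphism $\chi$ from $G$ to a finite abelian group $A$ with $\chi(f_0(i))\ne0$.

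Write the points other than $i$ in $Li\cap\operatorname{supp}f_0$ as $l_1i,\dots,l_ti$. By separability, some finite-index subgroup $K<L$ contains the stabilizer of $i$ and none of $l_1,\dots,l_t$. Then $Ki\cap\operatorname{supp}f_0=\{i\}$. The formula
\[
\Phi(f)(lK)=\sum_{j\in lKi}\chi(f(j))
\]
defines an $L$-equivariant homomorphism $\Phi:\bigoplus_IG\to A^{L/K}$, and $\Phi(f_0)(K)=\chi(f_0(i))\ne0$. Together with the action of $L$ on $L/K$, it gives a homomorphism from $(\bigoplus_IG)\rtimes L$ to the finite group $A^{L/K}\rtimes\Sym(L/K)$ which does not kill $f_0$.

For the last assertion take $I=L$, and note that the trivial subgroup of a residually finite group is separable.
\end{proof}

\subsection{Proof of Theorem \ref{thm 3}}

\begin{proof}[Proof of Theorem \ref{thm 3}]
The quotient map $\Gamma\to\Gamma/G$ satisfies the hypotheses of Proposition \ref{prop: models}.
\end{proof}

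\end{document}
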